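\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\der}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\rel}{\mathrm{rel}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
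\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cl}{cl}

\title[The stress energy tensor of the photon field]{The stress energy tensor of the photon field and Casimir forces for arbitrary obstacles and anisotropic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the renormalised stress energy tensor of the photon field by local traces on any Riemannian manifold of dimension at least two, for any closed set of conductors, and for anisotropic media that need to be smooth only near the point of observation. For finitely many compact bodies we show that the relative energy is a trace, and that its derivative under a rigid motion is given by the flux of the stress tensor. In Euclidean space the energy satisfies a bound of optimal order that requires no regularity of the bodies. As an application we prove the proximity force approximation for perfect conductors with $C^1$ faces.
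\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the vacuum of the quantised electromagnetic field on a static spacetime $\R\times\Sigma_\circ$ that contains perfect conductors and a linear medium without dispersion. It has two aims. The first is to establish the spectral formula for the renormalised stress energy tensor without hypotheses on the conductors or on the geometry at infinity. The second is to pass, in the same generality, from this local quantity to the Casimir energy and the Casimir force.

The starting point is a theorem of Strohmaier \cite[Theorem 6.4]{St}. From a Gupta--Bleuler quantisation he obtains
\begin{equation}\label{old}
T_{00}(x)=-\frac14\tr_x\left((\Delta^{-\frac12}-\Delta_\circ^{-\frac12})\tilde\delta_\Sigma\der_\Sigma\right)
-\frac14\tr_x\left(\der_\Sigma(\Delta^{-\frac12}-\Delta_\circ^{-\frac12})\tilde\delta_\Sigma\right).
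\end{equation}
Here $\Delta$ and $\Delta_\circ$ are the Hodge Laplacians of the medium with and without obstacles, and the local traces are taken on one-forms and on two-forms respectively. We keep his sign convention, in which the physical energy density is $-T_{00}$. The theorem assumes that $\Sigma_\circ$ has dimension $d\geq3$ and is Euclidean outside a compact set, that the obstacles are compact and smooth, and that the medium is smooth, isotropic, and trivial outside a compact set. The proof uses the low energy resolvent expansions of \cite{OS} and the fact that $\Delta$ has scalar principal symbol. Neither is available in general.

We work instead with the first order Maxwell operator $D$ and show (Theorem \ref{main}) that
\begin{equation}\label{new}
T_{00}(x)=-\frac14\tr_x\left(|D|-|D_\circ|\right)
\end{equation}
on every Riemannian manifold of dimension $d\geq2$ and for every closed obstacle. The medium may be any measurable, bounded and uniformly positive tensor that is smooth near $x$. Under the hypotheses of \cite{St} this is \eqref{old}. The tensor is moreover bounded in terms of the data near $x$ alone. At the centre of an empty Euclidean ball of radius $r$ one has $|T|\leq C_dr^{-d-1}$, whatever lies outside the ball.

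The density \eqref{new} is in general not integrable. For $N$ disjoint compact bodies one therefore forms, following \cite{HSW}, the relative energy
$$
\calE=\frac14\Tr\Big(|D|-\sum_{j=1}^N|D_j|+(N-1)|D_\circ|\Big),
$$
where $D_j$ describes the $j$-th body alone. Our bodies are arbitrary combinations of conductors and measurable dielectrics. We prove that this trace exists on every manifold (Theorem \ref{tracethm}). In $\R^d$ it satisfies
\begin{equation}\label{introbound}
|\calE|\leq C\int_{\R^d}\rho(x)^{-d-1}\,\der x,
\end{equation}
where $\rho(x)$ is the distance from $x$ to the second nearest body, and $C$ depends only on $d$, $N$ and the bounds of the medium. The force and the torque obtained by differentiating $\calE$ are the fluxes of the renormalised stress tensor (Theorem \ref{force}). Finally, for two conductors with $C^1$ faces that are separated by a closing gap of height $g(y)$, we prove (Theorem \ref{pfa}) the asymptotic formula known as the proximity force approximation. In dimension three it reads
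$$
\calE\sim-\frac{\pi^2}{720}\int g(y)^{-3}\,\der y .
$$
It shows that \eqref{introbound} is attained up to a constant.

The reason that no low energy analysis is needed is the following. A difference of two operators $|D|$ is the integral over $\lambda\in\R$ of $\lambda$ times the difference of the resolvents at $\rmi\lambda$. The integrand has bounded operator norm, by self-adjointness alone. Where the two problems agree, its range consists of solutions of a homogeneous equation. Interior estimates then turn the norm bound into a bound for the kernel, and into a trace norm bound that loses only the integrable factor $|\lambda|^{-1/2}$.

The closest earlier work after \cite{St} is that of Strohmaier and Waters \cite{SW}. For Lipschitz conductors in empty $\R^3$ they prove that the kernels in \eqref{old} are smooth and that the relative operator is trace-class. They also obtain a determinant formula and faster decay far from the obstacles, which we do not pursue. Scalar relative trace formulae in $\R^d$ were proved in \cite{HSW} and, for Lipschitz obstacles with Neumann or transmission conditions, by Hofmann and Strohmaier \cite{HS}. Fang and Strohmaier \cite{FS} introduced the relative stress energy tensor and proved that the two definitions of the force agree for the scalar field with smooth Dirichlet obstacles. The electromagnetic analogue is announced in \cite{FS} and stated as expected in \cite{SW}; we are not aware of a published proof. The proximity force approximation goes back to Derjaguin \cite{De}. For the Casimir energy it has been derived in physics from multiple scattering and derivative expansions (see \cite{BD,FLM}), but we know of no earlier proof with controlled errors for general shapes. Hadamard states for the vector potential are constructed in other settings in \cite{MS,FJR}. We quantise only the field strength, which is all that the stress energy tensor involves.

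\subsection{The setting}
Let $(\Sigma_\circ,h)$ be a smooth Riemannian manifold without boundary, of dimension $d\geq2$ and not necessarily complete. Put $V=\Lambda^1T^*\Sigma_\circ\oplus\Lambda^2T^*\Sigma_\circ$. A \emph{medium} is a measurable field $m=\epsilon\oplus\mu$ of real symmetric endomorphisms of $V$ with
$$
\kappa^{-1}\leq m\leq\kappa
$$
for some constant $\kappa\geq 1$. When several media occur, $\kappa$ is a common bound. A \emph{configuration} is a pair $\alpha=(K,m)$ consisting of a closed set $K\subset\Sigma_\circ$, the conductor, and a medium. We write $\Sigma=\Sigma_\circ\setminus K$.

Two configurations $\alpha,\beta$ \emph{agree} on an open set $U$ if $K_\alpha\cap U=K_\beta\cap U$ and $m_\alpha=m_\beta$ on $U$. We call $U$ \emph{regular} for $(\alpha,\beta)$ if in addition $U\cap K_\alpha=\emptyset$ and $m_\alpha$ is smooth on $U$.

\subsection{Conventions}

\subsubsection{Inner products}
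Inner products are induced by $h$ and are linear in the first argument. Norms and adjoints refer to the complex Hilbert space $L^2(\Sigma_\circ;V)$. We also use $\la u,v\ra_m=\la mu,v\ra$. Integrals over $\Sigma_\circ$ are taken with respect to the Riemannian measure. The codifferential of $h$ is $\delta$, and $W^s$ denotes the $L^2$-Sobolev spaces.

\subsubsection{Singular values}
Let $s_1(A)\geq s_2(A)\geq\dots$ be the singular values of $A$. Put $\|A\|_1=\sum s_n(A)$ and $\fs(A)=\sum s_n(A)^{1/2}$. Then $\fs(A^*)=\fs(A)$ and
\begin{equation}\label{schatten}
\fs(A+B)\leq\fs(A)+\fs(B),\qquad \fs(AB)\leq\|A\|^{\frac12}\fs(B),\qquad \|A\|_1\leq\|A\|^{\frac12}\fs(A).
\end{equation}
The first inequality is the triangle inequality for the Schatten class of exponent $\frac12$ (see \cite{Mc}). The other two are immediate.

\subsubsection{Local traces}
If the kernel $k$ of $A$ is continuous near $(x,x)$, we write $\tr_x(A)=\tr k(x,x)$. If $A$ is trace-class and this holds for almost all $x$, then $\tr_x(A)$ is integrable and its integral is the trace $\Tr A$ (see \cite{Br}).

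\section{Classical Electrodynamics}

Let $(K,m)$ be a configuration. The field is a pair $u=(E,H)$ of a one-form and a two-form, and we set $B=\mu H$. Maxwell's equations on $\R\times\Sigma$ are
\begin{equation}\label{maxwell}
\epsilon\dot E=\delta H,\qquad \dot B=-\der E,\qquad \delta(\epsilon E)=0,\qquad \der B=0.
\end{equation}

\subsection{The Maxwell operator}
Let $\der_\Sigma$ be the $L^2$-closure of $\der$ on $C_0^\infty(\Sigma;\Lambda^1T^*\Sigma)$. Its adjoint $\delta_\Sigma$ is the distributional codifferential on $\Sigma$ with maximal domain. For smooth $K$ this encodes the metallic boundary condition $E_{\mathrm{tan}}=0$. The operator
$$
\calM_K(E,H)=(\rmi\delta_\Sigma H,-\rmi\der_\Sigma E)
$$
is self-adjoint on $L^2(\Sigma;V)$, and we extend it by zero on $L^2(K;V)$. We write $\calM$ for the differential expression. The \emph{Maxwell operator} $D=m^{-1}\calM_K$ is self-adjoint for $\la\cdot,\cdot\ra_m$, and the first two equations in \eqref{maxwell} read $\rmi\dot u=Du$. The last two hold for every $u$ in the closure of the range of $D$. Complex conjugation anticommutes with $D$, so $|D|$ and $e^{\rmi tD}$ are real operators. With $\tilde\delta_\Sigma=\epsilon^{-1}\delta_\Sigma\mu^{-1}$, computing $D^2$ gives
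\begin{equation}\label{block}
|D|=(\tilde\delta_\Sigma\der_\Sigma)^{\frac12}\oplus\mu^{-1}(\der_\Sigma\tilde\delta_\Sigma)^{\frac12}\mu .
\end{equation}

For a covector $\xi$ put $\cl(\xi)(E,H)=-\rmi(\iota_\xi H,\xi\wedge E)$. This endomorphism has norm at most $|\xi|$. A \emph{cut-off function} is a locally Lipschitz function $\chi:\Sigma_\circ\to[0,1]$ with bounded differential.

\begin{Lem}\label{local}
Let $\chi$ be a cut-off function, and let $K,K'$ be closed sets that coincide in a neighbourhood of $\supp\chi$. If $u\in\dom\calM_K$, then $\chi u\in\dom\calM_{K'}$ and
$$
\calM_{K'}\chi u=\chi\calM_Ku+1_\Sigma\cl(\der\chi)u .
$$
\end{Lem}

\begin{proof}
Let $\Sigma'=\Sigma_\circ\setminus K'$, so that $\chi1_\Sigma=\chi1_{\Sigma'}$. Approximate $E|_\Sigma$ in the graph norm by test forms $E_n$ on $\Sigma$. The forms $\chi E_n$ are Lipschitz and compactly supported in $\Sigma'$, and so belong to $\dom\der_{\Sigma'}$ by mollification. By the product rule they converge in the graph norm. For $H$ it suffices to apply the product rule to distributions on $\Sigma'$.
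\end{proof}

\subsection{Changes of variables}
A deformation of space can be traded for a change of the medium, as in transformation optics \cite{WP}. The new medium is in general anisotropic.

Let $\Phi$ be a $C^1$-diffeomorphism of $\Sigma_\circ$ that is the identity outside a compact set. Let $P_p$ be the pull-back by $\Phi$ on square integrable $p$-forms, and set
$$
W=P_1\oplus(P_2^*)^{-1},\qquad \Phi^*m=(W^*)^{-1}mW^{-1},\qquad \Phi^*(K,m)=(\Phi^{-1}K,\Phi^*m).
$$
We have $(Wu)(x)=w(x)u(\Phi(x))$ with an invertible block diagonal map $w(x)$ that depends continuously on $\der\Phi(x)$. Hence $\Phi^*m$ is again a medium. It is characterised by the invariance of $\int\la\epsilon E,E\ra$ and $\int\la\mu^{-1}B,B\ra$ under simultaneous pull-back of $m$, $E$ and $B$.

\begin{Lem}\label{pull}
We have $\calM_{\Phi^{-1}K}W=(W^*)^{-1}\calM_K$, and therefore $D_{\Phi^*\alpha}=WD_\alpha W^{-1}$.
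\end{Lem}

\begin{proof}
If $E$ is a test form on $\Sigma$, then $P_1E$ is continuous and compactly supported in $\Sigma'=\Phi^{-1}\Sigma$, with distributional differential $P_2\der E$. By mollification it lies in $\dom\der_{\Sigma'}$. Taking closures, and arguing in the same way for $\Phi^{-1}$, we get $\der_{\Sigma'}P_1=P_2\der_\Sigma$. This identity and its adjoint give the claim.
\end{proof}

\subsection{The classical stress energy tensor}
For a real field $u$ and tangent vectors $X,Y$ define
\begin{equation}\label{classicalT}
\begin{aligned}
T_{00}&=-\tfrac12\la mu,u\ra,\\
T(X,Y)&=\la\iota_XE,\iota_Y\epsilon E\ra-\la\iota_XB,\iota_YH\ra-\tfrac12h(X,Y)\big(\la\epsilon E,E\ra-\la B,H\ra\big).
\end{aligned}
\end{equation}
The mixed components, namely the energy flux and the momentum density, are bilinear in $E$ and $H$. For isotropic media \eqref{classicalT} agrees with \cite[Section 6.1]{St}. On an open set where $m$ is smooth, a \emph{symmetry} is a Killing field whose flow preserves $m$.

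\begin{Lem}\label{stress}
Let $Z$ be a symmetry on $U$, and let $u$ be any smooth real section of $V$ over $U$.
\begin{itemize}
\item[(i)] $-\dv T(Z,\cdot)=\la\delta\epsilon E,\iota_ZE\ra+\la\epsilon E,\iota_Z\der E\ra-\la\delta H,\iota_ZB\ra-\la H,\iota_Z\der B\ra$.
\item[(ii)] Let $\psi\in C_0^\infty(U)$, let $\Phi_s$ be the flow of $\psi Z$, and let $\dot m=\partial_s\Phi_s^*m|_{s=0}$. Then $\la\dot mu,u\ra=-2T(Z,\nabla\psi)$ pointwise.
\end{itemize}
\end{Lem}

\begin{proof}
We have $\Lie_{\psi Z}=\psi\Lie_Z+\der\psi\wedge\iota_Z$. Since $Z$ is a symmetry, $\dv Z=0$, $2\la\epsilon E,\Lie_ZE\ra=Z\la\epsilon E,E\ra$ and $2\la H,\Lie_ZB\ra=Z\la B,H\ra$. Integration by parts gives
$$
\int\big(\la\epsilon E,\Lie_{\psi Z}E\ra-\la H,\Lie_{\psi Z}B\ra\big)=\int T(Z,\nabla\psi).
$$
Cartan's formula, inserted on the left, yields (i). Differentiating the invariance property that characterises $\Phi_s^*m$ shows that the left hand side equals $-\frac12\int\la\dot mu,u\ra$. Since $u$ is arbitrary, (ii) follows.
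\end{proof}

\section{The structure of the resolvent}

For $\lambda\in\R\setminus\{0\}$ let
$$
G(\lambda)=(\calM_K-\rmi\lambda m)^{-1}=(D-\rmi\lambda)^{-1}m^{-1}.
$$
Self-adjointness gives
\begin{equation}\label{norm}
G(\lambda)^*=G(-\lambda),\qquad \|\lambda m^{\frac12}G(\lambda)m^{\frac12}\|\leq1,\qquad \|\lambda G(\lambda)\|\leq\kappa .
\end{equation}
For real $x\neq0$ we have $\int_{-L}^Lx(x-\rmi\lambda)^{-1}\der\lambda=2|x|\arctan(L/|x|)$. The spectral theorem therefore gives
\begin{equation}\label{absD}
|D|u=\lim_{L\to\infty}\frac1\pi\int_{-L}^L\big(u+\rmi\lambda G(\lambda)mu\big)\,\der\lambda,\qquad u\in\dom D .
\end{equation}

For an open set $U$ let $\calN_\lambda(U)\subset L^2(U;V)$ be the closed subspace of distributional solutions of $(\calM-\rmi\lambda m)u=0$ on $U$. It depends only on $h$ and $m$ on $U$. The interior estimates for these spaces are proved in Appendix \ref{app}.

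\subsection{Kernel estimates}
Suppose that $m$ is smooth on $U$. By Lemma \ref{smooth}, for $x\in U$ and $\xi\in V_x$ there is a unique $e_\lambda(\xi)\in\calN_\lambda(U)$ such that
$$
\la u(x),\xi\ra=\la u,e_\lambda(\xi)\ra\qquad\text{for all }u\in\calN_\lambda(U).
$$
The map $e_\lambda$ is weakly smooth, hence smooth. By the same lemma, it and all its derivatives are $O((1+|\lambda|)^{-\ell})$ for every $\ell$, uniformly on compact sets. We extend $e_\lambda(\xi)$ by zero to $\Sigma_\circ$.

\begin{Prp}\label{kernel}
Let $U$ be regular for $(\alpha,\beta)$. Then $\lambda(G_\alpha(\lambda)-G_\beta(\lambda))$ has a smooth kernel $k_\lambda$ on $U\times U$, given by
\begin{equation}\label{repr}
\la k_\lambda(x,x')\xi',\xi\ra=\lambda\big\la(G_\alpha(\lambda)-G_\beta(\lambda))e_{-\lambda}(\xi'),e_\lambda(\xi)\big\ra,\qquad \xi\in V_x,\ \xi'\in V_{x'} .
\end{equation}
For compact $L\subset U$ and $n,\ell\in\N$ we have
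$$
\|k_\lambda\|_{C^n(L\times L)}\leq C(1+|\lambda|)^{-\ell}\qquad\text{for all }\lambda\neq0,
$$
where $C$ depends only on $n,\ell,L$ and on $(U,h|_U,m|_U)$. If $U$ is a Euclidean ball with centre $x$ and radius $r$ on which $m=1$, then $|k_\lambda(x,x)|\leq C_dr^{-d}(1+r|\lambda|)^{-2}$.
\end{Prp}

\begin{proof}
Let $A=\lambda1_U(G_\alpha(\lambda)-G_\beta(\lambda))1_U$. Its range lies in $\calN_\lambda(U)$, and by \eqref{norm} the range of $A^*$ lies in $\calN_{-\lambda}(U)$. Thus $A=\Pi_\lambda A\Pi_{-\lambda}$, where $\Pi_{\lambda}$ is the orthogonal projection onto $\calN_{\lambda}(U)$. For a test section $f$ on $U$ we have $\Pi_{-\lambda}f=\int e_{-\lambda}(f(x'))\,\der x'$. This proves \eqref{repr}. The $C^n$-bounds follow because $\|A\|\leq2\sup_U|m^{-1}|$ by \eqref{norm}. At the centre of a Euclidean ball, rescaling to the unit ball gives $\|e_\lambda(\xi)\|^2\leq C_dr^{-d}(1+r|\lambda|)^{-2}|\xi|^2$.
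\end{proof}

\subsection{Trace norm estimates}
The next estimate holds up to the conductors and out to infinity, and it needs no smoothness of the media.

\begin{Prp}\label{tracenorm}
Let $\alpha,\beta$ agree on $U$, and let $\chi$ be a cut-off function with $\supp\chi\subset U$. Suppose that $\supp\der\chi$ is covered by finitely many open sets $Q_i$ with $Q_i\Subset Q_i'\subset U\setminus K_\alpha$, where $Q_i'$ is open. Let $\fr_i(\lambda):\calN_\lambda(Q_i')\to\calN_\lambda(Q_i)$ be the restriction map, and put
$$
b(\lambda)=|\lambda|^{-\frac12}\sum_i\|\der\chi\|_{L^\infty(Q_i)}^{\frac12}\,\fs(\fr_i(\lambda)).
$$
Let $v_\alpha,v_\beta$ be measurable endomorphisms of $V$ that coincide on $U$ and are bounded by $\|v\|$, and let $X=G_\alpha(\lambda)v_\alpha-G_\beta(\lambda)v_\beta$. Then both $A=\lambda\chi X$ and $A=\lambda X\chi$ satisfy
$$
\fs(A)\leq C_\kappa\|v\|^{\frac12}b(\lambda),\qquad \|A\|_1\leq C_\kappa\|v\|\,b(\lambda).
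$$
\end{Prp}

\begin{proof}
By Lemma \ref{local}, $\chi X$ maps into $\dom\calM_{K_\beta}$, and $(\calM_{K_\beta}-\rmi\lambda m_\beta)\chi X=\cl(\der\chi)X$. The restriction of $Xf$ to $Q_i'$ lies in $\calN_\lambda(Q_i')$ for every $f$. With $\tilde Q_i=Q_i\setminus\bigcup_{k<i}Q_k$ we obtain
$$
\lambda\chi X=\sum_i\lambda G_\beta(\lambda)\,\cl(\der\chi)1_{\tilde Q_i}\,\fr_i(\lambda)\,1_{Q_i'}X .
$$
Since $\|\lambda G_\beta(\lambda)\|\leq\kappa$ and $\|\lambda X\|\leq2\kappa\|v\|$, both bounds for $\lambda\chi X$ follow from \eqref{schatten}.

The adjoint of $X\chi$ is $v_\alpha^*\chi(G_\alpha(-\lambda)-G_\beta(-\lambda))$, to which the first case applies. Note that $b(-\lambda)=b(\lambda)$, because $(E,H)\mapsto(E,-H)$ exchanges $\calN_\lambda$ and $\calN_{-\lambda}$.
\end{proof}

Such a cover exists whenever $\supp\der\chi$ is a compact subset of $U\setminus K_\alpha$. Lemma \ref{rough} then gives
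\begin{equation}\label{bbound}
b(\lambda)\leq C|\lambda|^{-\frac12}(1+|\lambda|)^{-2},
\end{equation}
where $C$ depends on the media only through $\kappa$. The operators $\chi X$ and $X\chi$ depend continuously in operator norm on $\lambda\neq0$, and on the media and $v_\alpha,v_\beta$ in $L^\infty$. They are therefore also continuous in trace norm, since
\begin{equation}\label{cont}
\|A-A'\|_1\leq\|A-A'\|^{\frac12}\big(\fs(A)+\fs(A')\big).
\end{equation}

\section{QFT: The field strength and its $2$-point function}

We use the usual ground state quantisation of a linear system. For a real test section $f\in C_0^\infty(\R\times\Sigma;V)$ let
$$
Sf=\int_\R e^{\rmi tD}m^{-1}f(t)\,\der t .
$$
Then $\int\la e^{-\rmi tD}u,f(t)\ra\der t=\la u,Sf\ra_m$. The section $Sf$ is real. Integration by parts gives $DSf=\rmi S\dot f$, so $Sf$ is in the domain of every power of $D$.

The \emph{field strength algebra} is the unital $*$-algebra generated by hermitian symbols $\mathbf u(f)$, linear in $f$, subject to
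$$
\mathbf u(f)=0\ \text{ if }Sf=0,\qquad [\mathbf u(f_1),\mathbf u(f_2)]=\la DSf_2,Sf_1\ra_m\mathbf 1 .
$$
Define
$$
\omega_2(f_1,f_2)=\tfrac12\la(|D|+D)Sf_2,Sf_1\ra_m .
$$
The contribution of $|D|$ is real and symmetric, that of $D$ is half the commutator, and $|D|+D\geq0$. Hence $\omega_2$ is the two-point function of a quasifree state. Only positive frequencies occur. No inverse power of $D$ is involved, so zero modes and zero resonances need no separate treatment.

Where $m$ is smooth, $\omega_2$ is the kernel of $\frac12(|D|+D)e^{-\rmi(t_1-t_2)D}m^{-1}$. At equal times its symmetric part is the kernel of
$$
\sfC=\tfrac12|D|m^{-1}.
$$

We compare this with \cite{St}, under the hypotheses of that paper. On the closure of the range of $\tilde\delta_\Sigma$ one has $\Delta=\tilde\delta_\Sigma\der_\Sigma$. The polar decomposition of $\der_\Sigma$ then gives, on test forms,
\begin{equation}\label{compare}
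(\tilde\delta_\Sigma\der_\Sigma)^{\frac12}=\Delta^{-\frac12}\tilde\delta_\Sigma\der_\Sigma,\qquad(\der_\Sigma\tilde\delta_\Sigma)^{\frac12}=\der_\Sigma\Delta^{-\frac12}\tilde\delta_\Sigma .
\end{equation}
In \cite{St} the inner products on one-forms and two-forms carry the weights $\epsilon$ and $\mu^{-1}$. The test form $\phi_1\wedge\der t+\phi_2$ used there corresponds to $f=(-\epsilon\phi_1,\phi_2)$. By \eqref{block} and \eqref{compare},
$$
\la\sfC f,f\ra=\tfrac12\la\mu^{-1}\Delta^{-\frac12}\der_\Sigma\phi_1,\der_\Sigma\phi_1\ra+\tfrac12\la\epsilon\Delta^{-\frac12}\tilde\delta_\Sigma\phi_2,\tilde\delta_\Sigma\phi_2\ra .
$$
This is the equal time restriction of the reduced two-point function in \cite[Theorem 5.2]{St}. That restriction determines the stress energy tensor, so the tensor defined below extends the one in \cite[Theorem 6.4]{St}.

\section{The effect of obstacles and media on the $2$-point function}

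\begin{Thm}\label{twopoint}
Let $U$ be regular for $(\alpha,\beta)$. Then $\sfC_\alpha-\sfC_\beta$ has on $U\times U$ the smooth kernel
\begin{equation}\label{ckernel}
c^{\alpha\beta}=\frac{\rmi}{2\pi}\int_\R k_\lambda\,\der\lambda .
\end{equation}
In a neighbourhood of $\{t_1=t_2\}$ in $(\R\times U)^2$ the difference $\sigma=\omega_{\alpha,2}-\omega_{\beta,2}$ is smooth and symmetric. It is invariant under simultaneous time translations, solves \eqref{maxwell} in each variable, and restricts to $c^{\alpha\beta}$ at equal times.
\end{Thm}

\begin{proof}
Write $m$ for the common medium on $U$. If $f\in C_0^\infty(U;V)$, then $m^{-1}f$ is in the domains of $D_\alpha$ and $D_\beta$. Subtracting the two instances of \eqref{absD} gives \eqref{ckernel}. The integral converges in $C^\infty(U\times U)$ by Proposition \ref{kernel}.

On $\R\times U$ the system $m\partial_t+\rmi\calM$ is symmetric hyperbolic with smooth coefficients. By the standard local theory, smooth data supported in a fixed compact subset of $U$ have a smooth solution on a fixed short time interval. It depends continuously on the data, and its support spreads with finite speed. This solution lies in both domains, so it is given by $e^{-\rmi tD_\alpha}$ as well as by $e^{-\rmi tD_\beta}$.

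Let $U'\Subset U$, and let $\psi\in C_0^\infty(U)$ equal one near $\overline{U'}$. For $f$ supported in $U'$ and small $t=t_1-t_2$ the contributions of $D_\alpha$ and $D_\beta$ to $\sigma$ cancel. Thus $\sigma$ is symmetric, and it acts on $f$ as
$$
(\sfC_\alpha-\sfC_\beta)\,\psi\,m_\beta e^{-\rmi tD_\beta}m_\beta^{-1}f .
$$
The adjoint of $m_\beta e^{-\rmi tD_\beta}m_\beta^{-1}$ is $e^{\rmi tD_\beta}$. The kernel of $\sigma$ is therefore obtained by applying $e^{\rmi tD_\beta}$ to the test sections $\psi\,c^{\alpha\beta}(x,\cdot)^*\xi$, $\xi\in V_x$. For small $t$ it is smooth in all variables.

Finally, $(|D|+D)e^{-\rmi tD}Sf$ solves $\rmi\dot u=Du$ and lies in the closure of the range of $D$. So $\sigma$ solves \eqref{maxwell} in the first variable, and by symmetry in the second.
\end{proof}

\subsection{The renormalised stress energy tensor}

\begin{Def}
Let $U$ be regular for $(\alpha,\beta)$. Write a component of the classical stress energy tensor at $x\in U$ as $\la qu(x),u(x)\ra$ with $q$ symmetric. The corresponding component of the \emph{renormalised stress energy tensor} $T^{\alpha\beta}$ at $(t,x)$ is $\tr\big(q\,\sigma(t,x,t,x)\big)$.
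\end{Def}

Clearly $T^{\alpha\beta}+T^{\beta\gamma}=T^{\alpha\gamma}$ wherever the terms are defined.

\begin{Thm}\label{main}
Let $\alpha,\beta$ be configurations on a Riemannian manifold of dimension $d\geq2$, and let $U$ be regular for $(\alpha,\beta)$. Then $T^{\alpha\beta}$ is smooth on $U$ and independent of $t$, and it has the following properties.
\begin{itemize}
\item[(i)] The mixed components vanish, and
$$
T^{\alpha\beta}_{00}(x)=-\frac14\tr_x\big(|D_\alpha|-|D_\beta|\big).
$$
\item[(ii)] On compact subsets of $U$, the tensor and each of its derivatives have bounds that do not depend on the manifold, the conductors or the media outside $U$. If $U$ contains a Euclidean ball with centre $x$ and radius $r$ on which $m=1$, then
$$
|T^{\alpha\beta}(x)|\leq C_d\,r^{-d-1}.
$$
\item[(iii)] If $Z$ is a symmetry on $U$, then $\dv T^{\alpha\beta}(Z,\cdot)=0$.
\end{itemize}
\end{Thm}

\begin{proof}
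By Theorem \ref{twopoint} each component is of the form $\tr(q\,c^{\alpha\beta}(x,x))$. It is therefore smooth and independent of $t$. By \eqref{block} the kernel $c^{\alpha\beta}$ is block diagonal, so expressions bilinear in $E$ and $H$ vanish. The kernel of $|D_\alpha|-|D_\beta|$ on $U\times U$ is $2c^{\alpha\beta}(x,x')m(x')$, and $T_{00}$ corresponds to $q=-\frac12m$. This proves (i). Integrating the bounds of Proposition \ref{kernel} in $\lambda$ gives (ii).

Lemma \ref{stress} (i) is an identity between quadratic forms in the one-jet of $u$. By polarisation it remains true when $u(x)\otimes u(x')$ is replaced by any smooth symmetric kernel, and we apply it to $\sigma$ at equal times. Since $\sigma$ solves \eqref{maxwell} in both variables, the right hand side becomes $-\partial_t$ of the renormalised value of $\la\epsilon E,\iota_ZB\ra$. That value does not depend on $t$, which proves (iii).
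\end{proof}

For $\alpha=(K,m)$ and $\beta=(\emptyset,m)$ as in \cite{St}, equations \eqref{block} and \eqref{compare} turn (i) into \eqref{old}.

\section{The relative energy and the Casimir force}

Fix a background configuration $\circ=(\emptyset,m_\circ)$. A \emph{system of bodies} consists of disjoint non-empty compact sets $\calO_1,\dots,\calO_N$, $N\geq2$, and a configuration $*=(K,m)$ that agrees with $\circ$ outside their union. Let $j$ denote the configuration with conductor $K_j=K\cap\calO_j$ whose medium is $m$ on $\calO_j$ and $m_\circ$ elsewhere.

For a family $A=(A_\alpha)$ indexed by $\alpha\in\{*,1,\dots,N,\circ\}$ we put
\begin{equation}\label{reldef}
A_\rel=A_*-\sum_{k=1}^NA_k+(N-1)A_\circ=(A_*-A_j)-\sum_{k\neq j}(A_k-A_\circ),
\end{equation}
where $j$ is arbitrary. Families are multiplied index by index. We call $(*,j)$ and $(k,\circ)$, $k\neq j$, the \emph{$j$-pairs}. Each of them agrees on $U_j=\Sigma_\circ\setminus\bigcup_{k\neq j}\calO_k$. A family $v$ of bounded measurable endomorphisms of $V$ is \emph{compatible} if $v_\alpha=v_\beta$ on $U_j$ for all $j$ and all $j$-pairs $(\alpha,\beta)$. The media form a compatible family.

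As in \cite{FS}, the \emph{relative stress energy tensor} is defined on $U_j$ by
$$
T^\rel=T^{*j}-\sum_{k\neq j}T^{k\circ},
$$
at points outside $\partial K$ near which all the media are smooth. In the interior of $K_j$ we set $T^{*j}=0$.

\subsection{The relative trace}
Choose smooth functions $\eta_j\geq0$ with $\sum\eta_j^2=1$, $\supp\eta_j\subset U_j$, and $\supp\der\eta_j$ compact. Then $\eta_j=1$ near $\calO_j$, so $\supp\der\eta_j$ meets none of the bodies.

\begin{Thm}\label{tracethm}
For every system of bodies and every compatible family $v$ the integral
$$
\calR(v)=\frac\rmi\pi\int_\R\lambda\,(G(\lambda)v)_\rel\,\der\lambda
$$
converges absolutely in trace norm. Let $\calE=\frac14\Tr\calR(m)$.
\begin{itemize}
\item[(i)] $\calR(m)$ coincides with $|D|_\rel$ on the intersection of the domains of the $D_\alpha$, which contains $C_0^\infty(\Sigma_\circ\setminus\partial K;V)$. If $\partial K$ is a null set, it is thus the unique bounded extension of $|D|_\rel$.
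\item[(ii)] If $T^\rel$ is defined almost everywhere, then $T^\rel_{00}$ is integrable and $\calE=-\int T_{00}^\rel$.
\item[(iii)] Let $\Sigma_\circ$ be Euclidean $\R^d$, and let $\rho(x)$ be the second smallest of the $N$ numbers $\dist(x,\calO_j)$. Then
$$
4|\calE|\leq\|\calR(m)\|_1\leq C_{d,N,\kappa}\int_{\R^d}\rho(x)^{-d-1}\,\der x .
$$
\end{itemize}
\end{Thm}

\begin{proof}
Write $(Gv)_\rel=\sum_j\eta_j^2(Gv)_\rel$, and expand the $j$-th term in $j$-pairs by \eqref{reldef}. Proposition \ref{tracenorm} and \eqref{bbound} give
\begin{equation}\label{relbound}
\|\lambda(G(\lambda)v)_\rel\|_1\leq C\|v\|\,|\lambda|^{-\frac12}(1+|\lambda|)^{-2}.
\end{equation}
This proves convergence. Statement (i) follows from \eqref{absD}, because the coefficients in \eqref{reldef} sum to zero.

The operators $|D_*|$ and $|D_j|$ annihilate sections supported in $K_j$. Together with (i) and Theorem \ref{main}, this shows that $\tr_x\calR(m)=-4T^\rel_{00}(x)$ wherever $T^\rel$ is defined. Integrating the local trace gives (ii).

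For (iii) we use a partition of unity adapted to $\rho$, which is positive and $1$-Lipschitz. Let $\theta:\R\to[0,1]$ be smooth, equal to one on $(-\infty,\frac14]$ and to zero on $[\frac12,\infty)$. Put
$$
\chi_j=\theta\big(\dist(\cdot,\calO_j)/\rho\big)\quad(j\geq2),\qquad\chi_1=1-\sum_{j\geq2}\chi_j .
$$
If $j\geq2$ and $x\in\supp\chi_j$, then $\calO_j$ is the unique nearest body, and the others are at distance at least $\rho(x)$. So these supports are disjoint, and every $\chi_j$, $j\geq1$, is a cut-off function supported in $U_j$. Moreover $|\der\chi_j|\leq C/\rho$. The set $L=\bigcup_j\supp\der\chi_j$ is compact, because $\dist(\cdot,\calO_j)/\rho\to1$ at infinity. Each $x\in L$ has distance at least $\rho(x)/4$ from all the bodies.

By the Vitali lemma, $L$ is covered by finitely many balls $Q_i$ with centres $x_i\in L$ and radii $r_i=\rho(x_i)/10$, such that the concentric balls of radii $r_i/3$ are disjoint. The doubled balls $Q_i'$ meet no body, and $\rho$ is comparable to $r_i$ on $Q_i$. We repeat the proof of \eqref{relbound} with $\chi_j$ in place of $\eta_j^2$, using \eqref{scaled}. This gives
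$$
\|\lambda(G(\lambda)m)_\rel\|_1\leq C_{d,N,\kappa}\sum_i(r_i|\lambda|)^{-\frac12}(1+r_i|\lambda|)^{-2}.
$$
The integral of the right hand side is a constant times $\sum_ir_i^{-1}$. Since the smaller balls are disjoint, this sum is at most $C_d\int\rho^{-d-1}$.
\end{proof}

If $K$ is the boundary of a bounded Lipschitz domain in empty $\R^3$, then by (i) and \eqref{block} the number $\calE$ is the Casimir energy of \cite{SW}.

\subsection{Variation of the medium}
We first show that the relative trace is cyclic. For a family $A$ of bounded operators put
$$
\|A\|_\sharp=\max_\alpha\|A_\alpha\|+\sum_j\sum_{j\text{-pairs }(\alpha,\beta)}\big(\|\eta_j(A_\alpha-A_\beta)\|_1+\|(A_\alpha-A_\beta)\eta_j\|_1\big).
$$
Then $\|A_\rel\|_1\leq\|A\|_\sharp$.

\begin{Lem}\label{cyclic}
If $\|A\|_\sharp$ and $\|A'\|_\sharp$ are finite, then $\|(AA')_\rel\|_1\leq2\|A\|_\sharp\|A'\|_\sharp$ and $\Tr(AA')_\rel=\Tr(A'A)_\rel$.
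\end{Lem}

\begin{proof}
For a $j$-pair $(\alpha,\beta)$ we have
$$
A_\alpha\eta_j^2A'_\alpha-A_\beta\eta_j^2A'_\beta=\big[(A_\alpha-A_\beta)\eta_j\big]\big[\eta_jA'_\alpha\big]+\big[A_\beta\eta_j\big]\big[\eta_j(A'_\alpha-A'_\beta)\big].
$$
Each product has a trace-class factor. Exchanging the factors shows that the trace equals that of $\eta_j(A'_\alpha A_\alpha-A'_\beta A_\beta)\eta_j$. Now sum over the $j$-pairs with the signs in \eqref{reldef}, and then over $j$. This gives the norm bound, and $\Tr(AA')_\rel=\sum_j\Tr\big(\eta_j(A'A)_\rel\eta_j\big)=\Tr(A'A)_\rel$.
\end{proof}

The next result is a rigorous form, for the relative energy, of a variational formula used in physics by Schwinger, DeRaad and Milton \cite{SDM}.

\begin{Thm}\label{variation}
Keep $K$ and the sets $\calO_j$ fixed, and let the media $m_\alpha(s)$ of the system be $C^1$ functions of $s$ with values in $L^\infty$. Then $\calE(s)$ is $C^1$, and
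$$
\calE'(s)=-\tfrac14\Tr\calR(\partial_sm),
$$
where $\calR$ is formed with the media $m_\alpha(s)$.
\end{Thm}

\begin{proof}
The family $\dot m=\partial_sm$ is compatible, and so are the difference quotients of $m$. Put $F(s,\lambda)=\Tr(Gm)_\rel$ and $J(s,\lambda)=\Tr(G\dot m)_\rel$. Let a prime denote evaluation at $s'$, and let $v=(m'-m)/(s'-s)$. The resolvent identity gives
$$
\frac{G'm'-Gm}{s'-s}=G'v+\rmi\lambda(G'v)(Gm),\qquad
\frac{G(\lambda_1)\dot m-G(\lambda)\dot m}{\lambda_1-\lambda}=\rmi\big(G(\lambda_1)m\big)\big(G(\lambda)\dot m\big).
$$
By Proposition \ref{tracenorm} and \eqref{cont}, each factor on the right converges in $\|\cdot\|_\sharp$ as $s'\to s$ or $\lambda_1\to\lambda\neq0$, and the limits are continuous in $(s,\lambda)$. By Lemma \ref{cyclic} the derivatives $\partial_sF$ and $\partial_\lambda J$ therefore exist and are continuous, and
$$
\partial_sF=J+\rmi\lambda\Tr(G\dot mGm)_\rel=J+\rmi\lambda\Tr(GmG\dot m)_\rel=\partial_\lambda(\lambda J).
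$$
Consequently
$$
\calE(s_1)-\calE(s_0)=\frac{\rmi}{4\pi}\int_\R\lambda\,\partial_\lambda\Big(\lambda\int_{s_0}^{s_1}J\,\der s\Big)\der\lambda=-\frac{\rmi}{4\pi}\int_{s_0}^{s_1}\int_\R\lambda J\,\der\lambda\,\der s .
$$
We have integrated by parts on each half-line. The bound \eqref{relbound} is locally uniform in $s$. It shows that the boundary terms at zero and infinity vanish, justifies the change in the order of integration, and shows that the inner integral is continuous in $s$.
\end{proof}

\subsection{Forces and torques}
Let $U$ be an open set with $\calO_1\subset U\subset U_1$ on which $m_\circ$ is smooth, and let $Z$ be a symmetry of the background on $U$. For small $s$ we transport $\calO_1$, with its conductor and its medium, by the time $s$ flow of $Z$. The other bodies stay fixed. Let $\calE(s)$ be the relative energy of the resulting system.

\begin{Thm}\label{force}
The function $\calE(s)$ is $C^1$ near zero. Let $\Omega$ be a smooth domain with $\calO_1\subset\Omega\Subset U$ and outward unit normal $\nu$. Let $\psi$ be a Lipschitz function with compact support in $U$ that equals one near $\calO_1$. Then
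\begin{equation}\label{forceformula}
-\calE'(0)=\int_{\partial\Omega}T^{*1}(Z,\nu)=-\int T^{*1}(Z,\nabla\psi).
\end{equation}
If the background is Euclidean $\R^d$ with $m_\circ=1$, and $Z$ is a Killing field of $\R^d$, then $T^{*1}$ may be replaced by $T^{*\circ}$.
\end{Thm}

\begin{proof}
By Theorem \ref{main} (iii), $T^{*1}(Z,\cdot)$ is divergence free on $U\setminus\calO_1$. So the last integral does not depend on $\psi$. Choosing $\psi=1$ near $\overline\Omega$ gives the second equality. We may now assume that $\psi$ is smooth.

Let $\Phi_s$ be the flow of $\psi Z$. For small $s$ it agrees with the flow of $Z$ on a fixed neighbourhood of $\calO_1$. Pull back all configurations of the transported system, including the background, by $\Phi_s$. By Lemma \ref{pull} this conjugates all the operators $G_\alpha m_\alpha$ by the same $W$, so $\calE(s)$ is unchanged. The new system has the original bodies and conductors, and its media are
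$$
m_\alpha+(\Phi_s^*m_\circ-m_\circ).
$$
The term in brackets is smooth in $(s,x)$ and is supported in a fixed compact subset of $U\setminus\calO_1$. Theorem \ref{variation} therefore applies, with the same $\dot m$ for all $\alpha$, and $\calR(\dot m)=\calR(1)\dot m$. By \eqref{ckernel} the kernel of $\calR(1)$ over $U\setminus\calO_1$ is $2c^\rel$, where $c^\rel=c^{*1}-\sum_{k\neq1}c^{k\circ}$. Lemma \ref{stress} (ii) now gives
$$
\calE'(0)=-\frac12\int\tr\big(c^\rel(x,x)\dot m(x)\big)=\int T^{*1}(Z,\nabla\psi)-\sum_{k\neq1}\int T^{k\circ}(Z,\nabla\psi).
$$
For $k\neq1$ the whole of $U$ is regular for $(k,\circ)$. The terms of the last sum thus vanish by Theorem \ref{main} (iii), and \eqref{forceformula} follows.

In the Euclidean case $T^{*\circ}-T^{*1}=T^{1\circ}$, and $T^{1\circ}(Z,\cdot)$ is divergence free on $\R^d\setminus\calO_1$. Its flux through $\partial\Omega$ equals its flux through a sphere of large radius $R$. Since $|Z|=O(R)$, Theorem \ref{main} (ii) bounds this flux by $CR^{d-1}\cdot R\cdot R^{-d-1}$. Hence it is zero.
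\end{proof}

\section{Conductors at short distance}

In this section $\Sigma_\circ=\R^d$ and all media equal $1$. We write $x=(y,z)\in\R^{d-1}\times\R$ and $\mathbf e=\partial_z$. Stress tensors are renormalised with respect to empty space. Put
$$
\gamma_d=(d-1)\,(4\pi)^{-\frac{d+1}2}\,\Gamma\big(\tfrac{d+1}2\big)\,\zeta(d+1),\qquad\text{so that}\quad\gamma_3=\frac{\pi^2}{720}.
$$

\subsection{Parallel plates}
The following value is classical, and the computation by images is that of Brown and Maclay \cite{BM}. We check it for the tensor defined here.

\begin{Lem}\label{slab}
For $K_\infty=\{z\leq0\}\cup\{z\geq1\}$ we have $T(\mathbf e,\mathbf e)=d\gamma_d$ in the slab $0<z<1$.
\end{Lem}

\begin{proof}
Let $\Delta\geq0$ be the Euclidean Laplacian. Since $\calM^3=\Delta\calM$, we have
$$
G_\circ(\lambda)=\tfrac\rmi\lambda+\big(\calM-\tfrac\rmi\lambda\calM^2\big)(\Delta+\lambda^2)^{-1},\qquad\sfC_\circ=\tfrac12\calM^2\Delta^{-\frac12}.
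$$
At distance $r>0$ the kernel of $\lambda G_\circ(\lambda)$ is therefore $O(r^{-d}e^{-|\lambda|r/2})$.

Let $\mathcal G$ be the group generated by the reflections in the two faces. For a test section $f$ in the slab consider $\sum_{\tau\in\mathcal G}\det(\der\tau)\,\tau^*G_\circ(\lambda)f$. This section is smooth, decays rapidly in $y$, and is odd under both reflections. Its tangential part thus vanishes on the faces, and its restriction to the slab lies in $\dom\calM_{K_\infty}$. This restriction solves $(\calM-\rmi\lambda)u=f$, so it is $G(\lambda)f$. The kernel bound allows us to integrate term by term in $\lambda$. Hence $\sfC-\sfC_\circ=\sum_{\tau\neq1}\det(\der\tau)\,\tau^*\sfC_\circ$ in the slab.

Split $V$ into normal one-forms, tangential one-forms, normal two-forms and tangential two-forms, in this order. Then $T(\mathbf e,\mathbf e)$ corresponds to $q=\frac12(1,-1,-1,1)$. At the covector $(\xi,\xi_d)$ the traces of the symbol of $\calM^2=\delta\der\oplus\der\delta$ on the four blocks are
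$$
|\xi|^2,\qquad(d-2)|\xi|^2+(d-1)\xi_d^2,\qquad|\xi|^2+(d-1)\xi_d^2,\qquad(d-2)|\xi|^2 .
$$
For a reflection, $\det(\der\tau)\tau^*$ acts on the blocks with signs $(1,-1,1,-1)$, and the weighted sum of the traces vanishes. For a translation the weighted sum is $-(d-1)\xi_d^2$. The convolution kernel of $\Delta^{-1/2}$ is $k(x)=\frac12\pi^{-(d+1)/2}\Gamma(\frac{d-1}2)|x|^{1-d}$. Therefore
\[
T(\mathbf e,\mathbf e)=\frac{d-1}2\sum_{n\in\mathbb Z\setminus\{0\}}(\partial_z^2k)(0,2n)=d\gamma_d .\qedhere
\]
\end{proof}

\subsection{The proximity force approximation}
Let $K_+$ and $K_-$ be compact sets with $K_+\cap K_-=Y_0\times\{0\}\neq\emptyset$. Assume that there are a bounded open set $Y\supset Y_0$ in $\R^{d-1}$, a number $z_0>0$ and functions $f_\pm\in C^1(\R^{d-1})$ such that
$$
K_\pm=\{\pm z\geq f_\pm(y)\}\ \text{ within }Y\times(-z_0,z_0),\qquad|f_\pm|<\tfrac{z_0}4\ \text{ on }Y,\qquad\nabla f_\pm=0\ \text{ on }Y_0 .
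$$
Then $f_\pm=0$ on $Y_0$, and $f_++f_->0$ on $\overline Y\setminus Y_0$. No regularity is required away from the contact set, which may be a point, a flat face, or any other compact set. For small $a>0$ the conductors $K_-$ and $K_++a\mathbf e$ are disjoint, and the gap between them has height
$$
g_a(y)=a+f_+(y)+f_-(y).
$$
Let $\calE(a)$ be their relative energy and $T_a$ their renormalised stress tensor.

\begin{Thm}\label{pfa}
As $a\searrow0$,
$$
\calE(a)=-(\gamma_d+o(1))\int_Yg_a(y)^{-d}\,\der y,\qquad\calE'(a)=(d\gamma_d+o(1))\int_Yg_a(y)^{-d-1}\,\der y .
$$
\end{Thm}

\begin{proof}
\emph{Step 1: the stress in the gap.} Let $a_n\searrow0$ and $\dist(y_n,Y_0)\to0$, and put $r_n=g_{a_n}(y_n)$. Let $T_\infty$ be the stress tensor of the slab. We claim that
\begin{equation}\label{blowup}
r_n^{d+1}\,T_{a_n}\big(y_n,tr_n-f_-(y_n)\big)\to T_\infty(0,t)\qquad\text{uniformly for }t\in[\tfrac13,\tfrac23].
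\end{equation}
Translate $(y_n,-f_-(y_n))$ to the origin and dilate by $r_n^{-1}$. The left hand side of \eqref{blowup} is the stress tensor at $(0,t)$ of the rescaled conductor $K_n$. Since $r_n\to0$, the complement of $K_n$ in any fixed ball is, for large $n$, of the form
$$
\phi_n^-(y)<z<1+\phi_n^+(y).
$$
Here $\phi_n^\pm(0)=0$, and $\phi_n^\pm\to0$ locally in $C^1$ because $\nabla f_\pm=0$ on $Y_0$.

We show that the resolvents $G_n(\lambda)$ converge strongly to $G_\infty(\lambda)$. Let $u\in\dom\calM_{K_\infty}$ have compact support, and let $\varphi\in C_0^\infty(\R^d)$ equal one on an open ball $Q\supset\supp u$. Put
$$
\Psi_n(y,z)=\Big(y,\frac{z-\phi_n^-(y)}{1+\phi_n^+(y)-\phi_n^-(y)}\Big),\qquad\Phi_n=\mathrm{id}+\varphi\cdot(\Psi_n-\mathrm{id}).
$$
Then $\Phi_n\to\mathrm{id}$ in $C^1$. So $\Phi_n$ is a diffeomorphism for large $n$, and the associated operators $W_n$ and $(W_n^*)^{-1}$ converge strongly to the identity. The sets $\Phi_n^{-1}K_\infty$ and $K_n$ coincide in $Q$, and $W_nu$ is supported in $Q$ for large $n$. By Lemmas \ref{local} and \ref{pull}, $W_nu\in\dom\calM_{K_n}$ and
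$$
f_n:=(\calM_{K_n}-\rmi\lambda)W_nu=(W_n^*)^{-1}\calM_{K_\infty}u-\rmi\lambda W_nu\to(\calM_{K_\infty}-\rmi\lambda)u=:f .
$$
Hence $G_n(\lambda)f=W_nu+G_n(\lambda)(f-f_n)\to u=G_\infty(\lambda)f$. By Lemma \ref{local} the compactly supported $u$ form a core, so these $f$ are dense. Strong convergence follows from \eqref{norm}.

The ball with centre $(0,\frac12)$ and radius $\frac13$ is regular for the pair $(K_n,K_\infty)$ when $n$ is large, and its maps $e_\lambda$ do not depend on $n$. By \eqref{repr} the kernel $k_\lambda$ of this pair tends to zero locally uniformly, for each $\lambda\neq0$. Proposition \ref{kernel} provides an integrable majorant independent of $n$. Now \eqref{blowup} follows from \eqref{ckernel} by dominated convergence.

\emph{Step 2: localisation of the force.} Let $Y'\Subset Y$ be a neighbourhood of $Y_0$. Choose $\chi\in C_0^\infty(Y\times(-\frac{z_0}2,\frac{z_0}2))$ equal to one on $Y'\times[-\frac{z_0}3,\frac{z_0}3]$. The compact sets $K_\pm\cap\supp(1-\chi)$ are disjoint. Choose $\tilde\psi\in C_0^\infty(\R^d)$ equal to one near the first and to zero near the second. Let $\theta$ be smooth and non-decreasing, equal to zero on $(-\infty,\frac13]$ and to one on $[\frac23,\infty)$. Define
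$$
\psi_a=\chi\,\theta\Big(\frac{z+f_-(y)}{g_a(y)}\Big)+(1-\chi)\tilde\psi .
$$
For small $a$ this function equals one near $K_++a\mathbf e$ and zero near $K_-$. By Theorem \ref{force},
$$
\calE'(a)=\int T_a(\mathbf e,\nabla\psi_a).
$$

Let $Y''\subset Y'$ be any open neighbourhood of $Y_0$. On $\supp\chi$ and off the contact set we have $z+f_->\frac23g_0$ on $K_+$, and $z+f_-<\frac13g_0$ on $K_-$. These strict inequalities persist at nearby points and for small $a$. By compactness it follows that, outside $Y''\times(-\frac{z_0}3,\frac{z_0}3)$, the gradient $\nabla\psi_a$ is uniformly bounded and is supported in a fixed compact set at a fixed positive distance from the conductors. By Theorem \ref{main} (ii) this region contributes $O(1)$. In the remaining region we substitute $z=tg_a(y)-f_-(y)$ and obtain
$$
\calE'(a)=O(1)+\int_{Y''}\int_{1/3}^{2/3}\theta'(t)\,T_a\big(\mathbf e,\mathbf e+\nabla f_--t\nabla g_a\big)\big(y,tg_a(y)-f_-(y)\big)\,\der t\,\der y .
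$$

\emph{Step 3: conclusion.} Let $\varepsilon>0$. By \eqref{blowup}, Lemma \ref{slab} and the vanishing of $\nabla f_\pm$ on $Y_0$, we can choose $Y''$ such that, for all small $a$ and all $y\in Y''$, the inner integral differs from $d\gamma_dg_a(y)^{-d-1}$ by at most $\varepsilon g_a(y)^{-d-1}$. The integral of $g_a^{-d-1}$ over $Y\setminus Y''$ is $O(1)$.

On a ball of radius $a$ about a point of $Y_0$ we have $g_a\leq Ca$. Thus $\int_Yg_a^{-d-1}\geq ca^{-2}$ and $\int_Yg_a^{-d}\geq ca^{-1}$. The $O(1)$ terms are therefore negligible, which proves the formula for $\calE'(a)$. Since $\partial_a\int_Yg_a^{-d}=-d\int_Yg_a^{-d-1}$, the formula for $\calE(a)$ follows by l'H\^opital's rule.
\end{proof}

For two balls in $\R^3$ with radii $R_1,R_2$ at distance $a$ the theorem gives
$$
\calE(a)\sim-\frac{\pi^3}{720\,a^2}\,\frac{R_1R_2}{R_1+R_2}.
$$

In the situation of Theorem \ref{pfa} one has $\rho\geq c\,(g_a(y)+|z+f_-(y)|)$ near the contact set, because the faces are Lipschitz graphs, and $\rho\geq c(1+|x|)$ elsewhere. So $\int\rho^{-d-1}\leq C\int_Yg_a^{-d}$ for small $a$. The bound in Theorem \ref{tracethm} (iii) thus has the exact order of $\calE(a)$ in all these geometries.

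\appendix

\section{Interior estimates}\label{app}

Since $\lambda\neq0$, every $(E,H)\in\calN_\lambda(U)$ satisfies
\begin{equation}\label{system}
\delta H=\lambda\epsilon E,\qquad\der E=-\lambda\mu H,\qquad\delta(\epsilon E)=0,\qquad\der(\mu H)=0 .
\end{equation}
The last two equations make the estimates below uniform as $\lambda\to0$. The first lemma combines a quantitative form of the compactness argument for Maxwell's equations (see \cite{Pi}) with an iteration over nested domains. The iteration was used by Bebendorf and Hackbusch \cite{BH} for elliptic equations with bounded coefficients. Versions for Maxwell's equations are in \cite{FMP,Ma}.

\begin{Lem}\label{rough}
Let $m$ be any medium, let $Q\Subset Q'$ be open sets, and let $\ell\in\N$. The restriction map $\fr(\lambda):\calN_\lambda(Q')\to\calN_\lambda(Q)$ satisfies
$$
\fs(\fr(\lambda))\leq C(1+|\lambda|)^{-\ell}\qquad\text{for all }\lambda\neq0,
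$$
where $C$ depends only on $Q,Q',h,\kappa,\ell$. For concentric Euclidean balls of radii $r$ and $2r$,
\begin{equation}\label{scaled}
\fs(\fr(\lambda))\leq C_{d,\kappa}(1+r|\lambda|)^{-2}.
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{schatten} and a finite covering we may assume that $Q$ and $Q'$ are concentric balls, relatively compact in a chart. In the chart the $L^2$-inner product on $p$-forms is given by a smooth positive matrix $h_p$. The pair $(E,h_2H)$ solves the Euclidean system for the medium $h_1\epsilon\oplus\mu h_2^{-1}$. We may therefore assume that $Q'$ is a ball in a flat torus.

Let $\chi\in C_0^\infty(Q')$ equal one on $Q$, and let $u\in\calN_\lambda(Q')$. Then $(\calM-\rmi\lambda m)\chi u=\cl(\der\chi)u$ on the torus. By \eqref{norm} we have $|\lambda|\|\chi u\|\leq C\|u\|$, and hence
\begin{equation}\label{opnorm}
\|\fr(\lambda)\|\leq C(1+|\lambda|)^{-1}.
\end{equation}
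It also follows that $\|\calM\chi u\|\leq C\|u\|$. Together with the last two equations in \eqref{system}, this shows that both pairs $(w,\gamma)=(\chi E,\epsilon)$ and $(w,\gamma)=(\chi\mu H,\mu^{-1})$ satisfy
$$
\|\der w\|+\|\delta(\gamma w)\|\leq C\|u\| .
$$

Let $L\geq1$, and suppose that the Fourier coefficients of both forms $w$ vanish at all frequencies of length at most $L$. These are at most $CL^d$ linear conditions on $u$. Write $w=\der w_1+w_2$ with $w_1=\Delta^{-1}\delta w$ and $w_2=\Delta^{-1}\delta\der w$, where $\Delta$ is the flat Laplacian. Then $\|w_1\|\leq L^{-1}\|w\|$ and $\|w_2\|\leq L^{-1}\|\der w\|$, so
$$
\kappa^{-1}\|w\|^2\leq\la\gamma w,w\ra=\la\delta(\gamma w),w_1\ra+\la\gamma w,w_2\ra\leq CL^{-1}\|u\|\|w\| .
$$
Thus $\|\fr(\lambda)u\|\leq CL^{-1}\|u\|$ on a subspace of codimension at most $CL^d$. By the min-max principle,
\begin{equation}\label{sing}
s_n(\fr(\lambda))\leq Cn^{-1/d}.
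\end{equation}

Both \eqref{opnorm} and \eqref{sing} hold for any two nested concentric balls. Factor $\fr(\lambda)$ into $3d+2\ell$ restriction maps between such balls. Use \eqref{sing} for $3d$ of them and \eqref{opnorm} for the others. The inequality $s_{j+k-1}(AB)\leq s_j(A)s_k(B)$ gives $s_n(\fr(\lambda))\leq Cn^{-3}(1+|\lambda|)^{-2\ell}$, which proves the first claim. Dilation to the unit ball replaces $\lambda$ by $r\lambda$ and preserves $\kappa$ and the singular values. This proves \eqref{scaled}.
\end{proof}

\begin{Lem}\label{smooth}
If $m$ is smooth on $U$, then every $u\in\calN_\lambda(U)$ is smooth. For compact $L\subset U$ and $n,\ell\in\N$ there is a constant $C$, independent of $\lambda\neq0$, such that
$$
\|u\|_{C^n(L)}\leq C(1+|\lambda|)^{-\ell}\|u\|_{L^2(U)} .
$$
\end{Lem}

\begin{proof}
The operator $(E,H)\mapsto(\der E,\delta\epsilon E,\delta H,\der\mu H)$ has injective principal symbol. Indeed, let $\xi\neq0$, $\xi\wedge E=0$ and $\iota_\xi\epsilon E=0$. Then $E=\xi\wedge\phi$ for some $\phi$, and $\la\epsilon E,E\ra=\la\iota_\xi\epsilon E,\phi\ra=0$. The same argument applies to $B=\mu H$ with the weight $\mu^{-1}$. Interior elliptic regularity and \eqref{system} now give
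$$
\|u\|_{W^{s+1}(Q)}\leq C(1+|\lambda|)\|u\|_{W^s(Q')}\qquad\text{for }Q\Subset Q'\Subset U,\ s\geq0 .
$$
By iteration and Sobolev embedding, $\|u\|_{C^n(L)}$ is bounded by a power of $1+|\lambda|$ times $C\|u\|_{L^2(Q)}$, for some $Q\Subset U$. Lemma \ref{rough} bounds this norm by $C(1+|\lambda|)^{-\ell'}\|u\|_{L^2(U)}$ for every $\ell'$.
\end{proof}

\end{document}
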